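\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pw}{{\sf P}}
\newcommand{\Ew}{{\sf E}}
\newcommand{\Zd}{{\bf Z}^d}

\begin{document}

\begin{center}
\large{\bf CLASSIFICATION OF BRANCHING PROCESSES WITH MOVING CATALYSTS AND THE LIMITS OF THE FIRST MOMENT CRITERION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Kesten--Sidoravicius branching process on $\Zd$, $d\geq5$, whose catalysts form a Poisson system of independent random walks. Let $\gamma$ be the branching rate produced by one catalyst and $G$ the Green function of a catalyst at the origin. The mean population size has a finite exponential growth rate exactly when $\gamma G<1$. In this whole range we prove that the population survives if and only if the death rate is strictly less than the quenched Lyapunov exponent. In particular, the critical process dies out. We then ask whether the threshold is determined by the mean population size, as it is for finitely many fixed catalysts. If $\gamma G<d/(d+2)$, this is true for all sufficiently fast particles. If $\gamma G\geq d/(d+2)$, it is false at every speed. Thus the merging of the quenched and annealed exponents conjectured by G\"artner, den Hollander and Maillard occurs in the first range and fails in the second. The proofs use an auxiliary self-attracting path measure, an interpolation inequality for the catalysts seen from a typical particle, and moments of fractional order.

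\vskip0.5cm {\it Keywords and phrases}: catalytic branching process, moving catalysts, classification, critical extinction, Lyapunov exponents, parabolic Anderson model.

\vskip0.5cm 2020 {\it AMS classification}: 60J80, 60K37, 60K35.
\end{abstract}

\section{Introduction}

The subject of this paper is a \emph{catalytic branching process} (CBP) on $\Zd$ with moving catalysts. At time $0$ the sites hold independent Poisson numbers of catalysts with mean $\nu>0$. The catalysts perform independent random walks with generator $\rho\Delta$, where $\rho>0$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Let $\eta_t(x)$ be their number at site $x$ at time $t$. The population starts from one particle at the origin. Given the catalysts, the particles evolve independently. A particle walks with generator $\kappa\Delta$, $\kappa>0$, splits into two at rate $\gamma\eta_t(x)$ when it is at $x$, and dies at rate $\delta\geq0$. Here $\gamma>0$. We say that CBP \emph{survives} if, with positive probability, the population is never empty.

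Write $\PP$, $\EE$ for the law of the catalysts and $\Pw$, $\Ew$ for the law of a walk $X$ with generator $\kappa\Delta$. The walk starts at the origin at time $0$ unless stated otherwise. Put
$$u(s,x;t,y):=\Ew\Big[\exp\Big(\gamma\int_s^t\eta_r(X_r)\,dr\Big){\bf I}(X_t=y)\,\Big|\,X_s=x\Big],$$
$u(t,y):=u(0,0;t,y)$, $U(t):=\sum_yu(t,y)$ and $Z(t):=\EE U(t)$. Given the catalysts, the mean local and total particle numbers are $e^{-\delta t}u(t,y)$ and $e^{-\delta t}U(t)$. The \emph{quenched} and \emph{annealed} Lyapunov exponents are
$$\lambda_0:=\lim_{t\to\infty}\frac{\EE\log u(t,0)}{t},\qquad\lambda_1:=\lim_{t\to\infty}\frac{\log Z(t)}{t}.$$
Both limits exist by superadditivity, $\nu\gamma\leq\lambda_0\leq\lambda_1$, and $t^{-1}\log u(t,0)\to\lambda_0$ almost surely (\cite{GHM}, Theorem 1). Let $p_t(x)$ be the transition probability of a catalyst, $G:=\int_0^\infty p_t(0)\,dt$ and $a:=\gamma G$. By Theorem 1.4 in \cite{GH}, $\lambda_1$ is finite iff $a<1$. We assume throughout that
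$$d\geq5,\qquad a<1.$$

For finitely many fixed catalysts, Bulinskaya \cite{Bu} classified CBP by the Perron root of a matrix of means and showed that this classification governs the moments of all orders (see \cite{DR} for one catalyst). Kesten and Sidoravicius \cite{KS} discovered that the mean can be misleading when the catalysts move. In dimensions $1$ and $2$ it grows faster than exponentially, and yet the process becomes locally extinct for large $\delta$. They established a phase transition in every dimension, without locating it. G\"artner and den Hollander \cite{GH} carried out the moment analysis of $u$. G\"artner, den Hollander and Maillard (\cite{GHM}, Section 1.5) conjectured that for $d\geq4$ the exponents $\lambda_0$ and $\lambda_1$ coincide once $\kappa$ is large enough. For environments that are independent in space and time, Comets and Yoshida \cite{CY} related survival to the quenched exponent, and Garet and Marchand \cite{GM} proved extinction at the critical point by a block construction. That construction uses independence, which a system of conserved catalysts does not have.

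We have two aims. The first is a classification of CBP that includes the critical case. Theorem \ref{T:class} states that
$$\mbox{CBP survives}\quad\Longleftrightarrow\quad\delta<\lambda_0.$$
The second is to find when the first moment gives this threshold. Theorem \ref{T:main} states that
$$\begin{array}{ll}
\lambda_0=\lambda_1\ \mbox{ for all large }\kappa,&\mbox{if }\gamma G<d/(d+2),\\[1mm]
\lambda_0<\lambda_1\ \mbox{ for all }\kappa>0,&\mbox{if }\gamma G\geq d/(d+2).
\end{array}$$
So in every dimension $d\geq5$ the conjectured merging takes place for weak catalysts and fails for stronger ones, and the dividing value is explicit.

Our approach starts by averaging over the catalysts, which turns $X$ into a self-attracting walk. We analyze this walk with the interval representation that Mukherjee and Varadhan \cite{MV} introduced for the polaron (see also \cite{BP}). Extinction at the critical point follows from an inequality that limits how unfavorable the catalysts can be around a typical particle. Its proof is modelled on the semigroup proof of Gaussian isoperimetry \cite{BL}. For the second theorem we use size-biasing, fractional moments and change of measure, which are standard for directed polymers \cite{Bi,La}. The exponent $1+2/d$ is known to be critical for polymers with independent weights \cite{Vi,JL}. Here it enters through rare accumulations of catalysts at a single site.

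Section \ref{s:aux} introduces the auxiliary path measure. Section \ref{s:class} contains the classification. Section \ref{s:mom} is devoted to the moment analysis and to the comparison of $\lambda_0$ with $\lambda_1$. Section \ref{s:appl} gives consequences and compares them with earlier results.

\section{Auxiliary path measure}\label{s:aux}

We write $|x|$ for the maximum norm and $|x|_1$ for the $\ell^1$-norm. In this section the constants $C$ depend only on $d,\nu,\rho,\gamma$. Recall that $p_t(x)\leq p_t(0)\leq C(1+t)^{-d/2}$, that $p_t(0)$ decreases, and that the Fourier transform of $p_t$ is positive.

The trajectories of the catalysts form a Poisson point process $\Pi$ with intensity $\nu\,m(dY)$, where $m$ is the sum of the laws of the walk over all starting points. The measure $m$ is invariant under shifts in space and time and under time reversal on a finite interval.

A \emph{potential} is a bounded function $V\geq0$ on ${\bf R}\times\Zd$ that vanishes outside a bounded interval of nonnegative times and has finite mass $|V|:=\int\sum_xV(s,x)\,ds$. Put $V(Y):=\int V(s,Y_s)\,ds$ and $\langle V\rangle:=\sum_{Y\in\Pi}V(Y)$. Then $\EE e^{\langle V\rangle}=e^{\Psi(V)}$, where
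\begin{eqnarray}
\Psi(V)&:=&\nu\int\big(e^{V(Y)}-1\big)\,m(dY)\label{series}\\
&=&\nu\sum_{n\geq1}\int_{s_1<\ldots<s_n}\sum_{x_1,\ldots,x_n}\prod_{i=1}^nV(s_i,x_i)\prod_{i=1}^{n-1}p_{s_{i+1}-s_i}(x_{i+1}-x_i)\,d{\bf s}.\nonumber
\end{eqnarray}
Moreover,
\begin{equation}\label{tilt}
\mbox{under }e^{\langle V\rangle-\Psi(V)}\,d\PP\mbox{ the process }\Pi\mbox{ is Poisson with intensity }\nu e^{V(Y)}m(dY).
\end{equation}
Define
$$\|V\|:=\sup_{s,y}\max_{\pm}\int_0^\infty\sum_xp_r(x-y)V(s\pm r,x)\,dr,$$
$$J(V_1,V_2):=\int\!\!\int\sum_{x,x'}V_1(s,x)V_2(s',x')p_{|s-s'|}(x-x')\,ds\,ds'.$$

\begin{Lm}\label{L:chain}
Let $V=V_1+V_2$ be a sum of potentials and $\|V\|\leq b<1$. Then
$$\Psi(V)\leq\frac{\nu|V|}{1-b},\qquad\Psi(V)-\Psi(V_2)\leq\frac{\nu|V_1|}{(1-b)^2},$$
$$0\leq\Psi(V)-\Psi(V_1)-\Psi(V_2)\leq\frac{\nu J(V_1,V_2)}{(1-b)^2}.$$
\end{Lm}
{\sc Proof.} Fix one point $(s_i,x_i)$ in (\ref{series}). Summing over $k$ later points gives a factor at most $b^k$, and so does summing over $k$ earlier points. For the first bound we fix the earliest point. For the other two we expand every factor $V=V_1+V_2$. Each term of $\Psi(V)-\Psi(V_2)$ has a point carrying $V_1$, and we fix that point. Each term of $\Psi(V)-\Psi(V_1)-\Psi(V_2)$ is nonnegative and has two consecutive points carrying different potentials, and we fix that pair. $\square$

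For a path $X$ and a bounded set of times $A$ put $v_A^X(s,x):=\gamma\,{\bf I}(s\in A,\ x=X_s)$. Thus $U(t)=\Ew\exp\langle v^X_{[0,t]}\rangle$ and $\|v_A^X\|\leq a$. Let $\Phi_A(X):=\Psi(v_A^X)$, $\Phi_t:=\Phi_{[0,t]}$ and
$$\Lambda(z):=\frac{\nu z}{1-zG},\quad0\leq z<\frac1G,\qquad B:=\frac{\nu\gamma^2}{(1-a)^2}\int_0^\infty r\,p_r(0)\,dr.$$
The constant $B$ is finite because $d\geq5$. By (\ref{series}), $\Phi_{[s,t]}$ depends only on the increments of $X$ in $[s,t]$ and is maximal for a constant path. Lemma \ref{L:chain} gives
\begin{equation}\label{cut}
\Phi_t\leq\Lambda(\gamma)t,\qquad0\leq\Phi_{[0,t]}-\Phi_{[0,s]}-\Phi_{[s,t]}\leq B,\quad0\leq s\leq t.
\end{equation}
Since $Z(t)=\Ew e^{\Phi_t}$, we get $Z(s)Z(t)\leq Z(s+t)\leq e^BZ(s)Z(t)$, whence
\begin{equation}\label{Z}
e^{\lambda_1t-B}\leq Z(t)\leq e^{\lambda_1t}.
\end{equation}
The \emph{auxiliary path measure} is $\Pw_t(dX):=Z(t)^{-1}e^{\Phi_t(X)}\Pw(dX)$, with expectation $\Ew_t$. Let ${\cal F}_s$ be the natural filtration of the path and set
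$$h_\kappa(r):=e^{2B}\max_x\Pw_r(X_r=x).$$

\begin{Lm}\label{L:path}
The following statements hold.
\begin{enumerate}
\item For $0\leq s<s+r\leq t$ and $x\in\Zd$ one has $\Pw_t(X_{s+r}=x\,|\,{\cal F}_s)\leq h_\kappa(r)$ and
$$\Pw_t\big(X\mbox{ has no jumps in }(s,s+r]\,\big|\,{\cal F}_s\big)\geq e^{-2B-2d\kappa r}.$$
\item $h_\kappa(r)\leq C(1+r)^{-d/2}$ for all $\kappa\geq1$, and $h_\kappa(r)\to0$ as $\kappa\to\infty$ for each $r>0$.
\item For $0=t_0<t_1<\ldots<t_k\leq t$ and $0<\varepsilon\leq1$,
$$\Ew_t\exp\Big(\varepsilon\sum_{i=1}^k|X_{t_i}-X_{t_{i-1}}|_1\Big)\leq2^{dk}e^{2d\kappa\varepsilon^2t}.$$
\end{enumerate}
\end{Lm}
{\sc Proof.} Apply (\ref{cut}) at times $s$ and $s+r$. Given all increments outside $[s,s+r]$, the law of the increments inside has a density between $e^{-2B}$ and $e^{2B}$ with respect to $\Pw_r$. As $\Phi_r$ is maximal for a constant path, the $\Pw_r$-probability of no jumps is at least $e^{-2d\kappa r}$. This proves item 1.

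For item 2, group the terms of (\ref{series}) with $n\geq2$ by their first and last times:
$$\Phi_r(X)=\nu\gamma r+\int_{0<s<s'<r}\varphi(s,s';X)\,ds\,ds'.$$
Here $\varphi(s,s';X)$ depends only on the increments in $[s,s']$, and
$$0\leq\varphi(s,s';X)\leq\bar\varphi(s'-s),\qquad\bar\varphi:=\nu\gamma\sum_{k\geq1}\big(\gamma p_\cdot(0)\big)^{\ast k}.$$
If a sum of $k$ numbers exceeds $l$, one of them exceeds $l/k$. Hence
$$\int_l^\infty\bar\varphi(s)\,ds\leq C\sum_{k\geq1}k^{d/2}a^{k-1}l^{1-d/2}\leq Cl^{1-d/2},$$
and $B_1:=\int_0^\infty s\bar\varphi(s)\,ds$ is finite. Delete from $\Phi_r$ all pairs with $s'-s>r^{2/3}$. Since $d\geq5$, this changes $\Phi_r$ by at most $C$. So it suffices to treat the measure defined by the truncated functional.

Expanding the exponential, we see that this measure is the first marginal of a law of pairs $(X,{\cal I})$. Here ${\cal I}$ is a finite family of intervals of length at most $r^{2/3}$, and the weight of the pair is proportional to
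$$\Pw(dX)\,\frac1{|{\cal I}|!}\prod_{[s,s']\in{\cal I}}\varphi(s,s';X)\,ds\,ds'.$$
Let $O$ be the length of the part of $[0,r]$ not covered by ${\cal I}$. Given ${\cal I}$, the increments on that part are those of the free walk and are independent of the other increments. Therefore the conditional probability of $\{X_r=x\}$ is at most $C(1+\kappa O)^{-d/2}$. Given $X$, the family ${\cal I}$ is a Poisson process with intensity at most $\bar\varphi(s'-s){\bf I}(s'-s\leq r^{2/3})$. Let $O_0$ be the uncovered length for the Poisson process with this larger intensity. Then
$$h_\kappa(r)\leq C\,{\rm E}(1+\kappa O_0)^{-d/2}.$$
The law of $O_0$ does not depend on $\kappa$, and $O_0>0$ almost surely. This proves the convergence to zero. Next, ${\rm E}O_0\geq e^{-B_1}r$. Cut $[0,r]$ into consecutive pieces of length $r^{2/3}$, the last one possibly shorter. The uncovered lengths in pieces of equal parity are independent. By Hoeffding's inequality, for $r\geq1$ the event $\{O_0\leq e^{-B_1}r/2\}$ has probability at most $2\exp(-r^{1/3}/C)$. Item 2 follows.

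For item 3 we use a complex translation, as in \cite{MS}. By (\ref{series}) and the positivity of the Fourier transform of $p_r$, the functional $\Phi_t$ has the form $\int\exp(i\int f\cdot dX)\,\sigma(df)$, where $\sigma$ is a finite positive measure on real step functions. The same is then true of $e^{\Phi_t}$. For a real step function $g$,
$$\Ew\,e^{\int(g+if)\cdot dX}=\exp\Big(2\kappa\sum_{l=1}^d\int_0^t\big(\cosh(g_l+if_l)-1\big)ds\Big).$$
Since $\cosh g_l\cos f_l\leq\cosh g_l+\cos f_l-1$, the modulus of this expression is at most $\Ew e^{\int g\cdot dX}\,\Ew e^{i\int f\cdot dX}$. Integration over $f$ gives $\Ew_te^{\int g\cdot dX}\leq\Ew e^{\int g\cdot dX}$. Sum this over the $2^{dk}$ functions $g$ whose coordinates equal $\pm\varepsilon$ on each $(t_{i-1},t_i]$, and use $\cosh\varepsilon-1\leq\varepsilon^2$. $\square$

The interaction between two paths is measured by
$$J_t:=\int_0^t\!\!\int_0^tp_{|s-s'|}(X_s-X'_{s'})\,ds\,ds'.$$

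\begin{Lm}\label{L:J}
For every $c>0$ and all sufficiently large $\kappa$ one has $\sup_t\Ew_t^{\otimes2}e^{cJ_t}\leq2$.
\end{Lm}
{\sc Proof.} We follow Khasminskii's argument, with ${\cal F}_s$ now generated by both paths. We have $J_s=\int_0^sj_r\,dr$ with the adapted process
$$j_r=\int_0^r\big(p_{r-r'}(X_r-X'_{r'})+p_{r-r'}(X'_r-X_{r'})\big)\,dr'.$$
Let $r>s$. Condition on ${\cal F}_s$ and on the whole of $X'$. By item 1 of Lemma \ref{L:path} and the equality $\sum_xp_{r-r'}(x)=1$, the first summand has conditional mean at most $\min(p_{r-r'}(0),h_\kappa(r-s))$. The same bound holds for the second summand. Hence
$$\Ew_t^{\otimes2}(J_t-J_s\,|\,{\cal F}_s)\leq\varepsilon(\kappa):=2\int_0^\infty\!\!\int_0^\infty\min\big(p_r(0),h_\kappa(r')\big)\,dr\,dr'.$$
For $\kappa\geq1$ the integrand is at most $C(1+\max(r,r'))^{-d/2}$, which is integrable. So $\varepsilon(\kappa)\to0$ by item 2 of Lemma \ref{L:path}. From the identity $(J_t-J_s)^n=n\int_s^t(J_t-J_r)^{n-1}j_r\,dr$ we get by induction $\Ew_t^{\otimes2}((J_t-J_s)^n|{\cal F}_s)\leq n!\,\varepsilon(\kappa)^n$. Summing the exponential series completes the proof. $\square$

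\section{Classification of CBP}\label{s:class}

\begin{Def}
CBP with moving catalysts is supercritical if $\delta<\lambda_0$, critical if $\delta=\lambda_0$, and subcritical if $\delta>\lambda_0$.
\end{Def}

\begin{Thm}\label{T:class}
Let $d\geq5$, $\gamma G<1$ and $\kappa>0$. A critical or subcritical CBP dies out almost surely. A supercritical CBP survives. More precisely, there is $T>0$ such that, for almost every realization of the catalysts, the origin is occupied at all times $T,2T,\ldots$ with positive conditional probability.
\end{Thm}

The substance of the theorem is the critical case. We need two lemmas. The first says that the total mean grows no faster than the local one. Statements of this kind are known (see \cite{DGRS,EHM}), and we include a short proof.

\begin{Lm}\label{L:total}
Almost surely $\limsup_{t\to\infty}t^{-1}\log U(t)\leq\lambda_0$.
\end{Lm}
{\sc Proof.} We have $u(2t,0)\geq u(t,x)\,u(t,x;2t,0)$, and the two factors have the same law by time reversal. Superadditivity gives $\EE\log u(2t,0)\leq2\lambda_0t$. Hence $\EE\log u(t,x)\leq\lambda_0t$ for all $x$.

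Put $D_YF:=F(\Pi+\delta_Y)-F(\Pi)$ and $\chi(z):=ze^z-e^z+1$. Wu's inequality (\cite{Wu}, Theorem 1.1) states that, for integrable $e^F$,
$$\EE(Fe^F)-\EE e^F\log\EE e^F\leq\EE\Big[e^F\,\nu\int\chi(D_YF)\,m(dY)\Big].$$
We apply it to $sF$, where $F=\log u(t,x)$ and $0<s\leq1/2$. The quantity $e^{D_YF}\geq1$ is the average of $\exp v^X_{[0,t]}(Y)$ over a probability law of $X$ that does not depend on $Y$. So $\nu\int(e^{D_YF}-1)\,m(dY)\leq\Lambda(\gamma)t$ by (\ref{cut}). For $z\geq0$ we have $\chi(sz)\leq s^2z^2e^{z/2}/2\leq2s^2(e^z-1)$. Thus $H(s):=\log\EE e^{sF}$ satisfies $(H(s)/s)'\leq2\Lambda(\gamma)t$, and therefore
$$\EE u(t,x)^s\leq\exp\big(s\lambda_0t+2\Lambda(\gamma)s^2t\big).$$
We use this for $|x|\leq t^2$. For the other $x$ we use $\EE u(t,x)^s\leq(\EE u(t,x))^s$ and $\EE u(t,x)\leq e^{\Lambda(\gamma)t}\Pw(X_t=x)\leq e^{C_\kappa t-|x|}$. Since $U(t)^s\leq\sum_xu(t,x)^s$, we obtain
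$$\limsup_{t\to\infty}t^{-1}\log\EE U(t)^s\leq s\lambda_0+2\Lambda(\gamma)s^2.$$
The function $U$ is nondecreasing. Markov's inequality and the Borel--Cantelli lemma now bound the upper limit in the statement by $\lambda_0+2\Lambda(\gamma)s$. Let $s\to0$. $\square$

Put $\pi_s(x):=u(s,x)/U(s)$. A site chosen according to $\pi_s$ depends on the past of the catalysts and hence is correlated with their future. The next lemma shows that this choice cannot make a rare unfavorable future likely, however large $s$ is. For a function $f$ of $\Pi$, let $f_{s,x}$ be $f$ evaluated on the trajectories after time $s$, shifted so that $(s,x)$ becomes the origin. We call $f$ \emph{decreasing} if adding catalysts does not increase it.

\begin{Lm}\label{L:future}
Let $f$ be decreasing and take values in $[0,1]$, with $0<\EE f<1$. Then for all $s\geq0$
$$\EE\sum_x\pi_s(x)f_{s,x}\leq\exp\Big(-\big(\sqrt{\log(1/\EE f)}-\sqrt{2B}\,\big)_+^2\Big).$$
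\end{Lm}
{\sc Proof.} We first estimate the effect of one additional catalyst on $\pi_s$. Let $\Pw^\Pi$ be the law of $X$ with density $\exp\langle v^X_{[0,s]}\rangle/U(s)$ with respect to $\Pw$. Adding a trajectory $Y$ does not decrease $u(s,x)$, and it multiplies $U(s)$ by $\Ew^\Pi\exp v^X_{[0,s]}(Y)$. Let $Y$ be a catalyst trajectory with $Y_s=y$, independent of $\Pi$, and let ${\rm E}_y$ denote averaging over it. Since $1/(1+z)\geq1-z$,
\begin{equation}\label{add}
{\rm E}_y\,\pi_s(x;\Pi+\delta_Y)\geq\pi_s(x)(1-A(y)),\qquad A(y):=\Ew^\Pi{\rm E}_y\big(e^{v^X_{[0,s]}(Y)}-1\big).
\end{equation}
Expand the exponential and fix the latest point, as in Lemma \ref{L:chain}. This gives
$${\rm E}_y\big(e^{v^X_{[0,s]}(Y)}-1\big)\leq\frac\gamma{1-a}\int_0^sp_r(X_{s-r}-y)\,dr.$$
The squared $\ell^2$-norm in $y$ of the last integral is at most $\int_0^\infty\!\int_0^\infty p_{r+r'}(0)\,dr\,dr'$. Therefore $\sum_yA(y)^2\leq B/\nu$ for every $\Pi$.

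Fix a finite set $Q\subset\Zd$. For $n\in{\bf Z}_+^Q$ let $\phi_x(n)$, $f_x(n)$ and $\phi_x(n)\alpha_x(y;n)$ be the conditional expectations of $\pi_s(x)$, $f_{s,x}$ and $\pi_s(x)A(y)$ given that $\eta_s=n$ on $Q$. Write $D_y$ for the increment when $n(y)$ is increased by one. Then $\sum_x\phi_x=1$ and $D_yf_x\leq0$. By (\ref{add}) and Jensen's inequality,
\begin{equation}\label{alpha}
D_y\phi_x\geq-\phi_x\,\alpha_x(y;\cdot),\qquad\alpha_x\geq0,\qquad\sum_{y\in Q}\alpha_x(y;n)^2\leq B/\nu.
\end{equation}
For $0\leq\varepsilon\leq1$ let $n_0,n_1,n_2$ be independent vectors of independent Poisson variables indexed by $Q$, with means $\varepsilon\nu$, $(1-\varepsilon)\nu$ and $(1-\varepsilon)\nu$. Set
$$\Gamma(\varepsilon):={\rm E}\sum_x\phi_x(n_0+n_1)f_x(n_0+n_2).$$
Then $\Gamma(0)=\EE f$, the function $\Gamma$ is continuous, and $0<\Gamma<1$. Differentiating the Poisson probabilities gives
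$$\Gamma'(\varepsilon)=\nu\,{\rm E}\sum_x\sum_{y\in Q}D_y\phi_x(n_0+n_1)\,D_yf_x(n_0+n_2).$$
Let $\widetilde{\rm E}$ be the expectation for the probability law in which $(x,n_0,n_1,n_2)$ receives the additional weight $\phi_x(n_0+n_1)$. Abbreviate $f_x(n_0+n_2)$ to $\tilde f$, so that $\Gamma=\widetilde{\rm E}\tilde f$. A Poisson variable $\xi$ with mean $\mu$ satisfies $\mu\,{\rm E}(g(\xi+1)-g(\xi))={\rm E}(\xi-\mu)g(\xi)$. Applying this to $n_2(y)$ and using (\ref{alpha}), we get
$$\Gamma'(\varepsilon)\leq\frac{\widetilde{\rm E}(\tilde fS)}{1-\varepsilon},\qquad S:=\sum_{y\in Q}\alpha_x(y;n_0+n_1)\big((1-\varepsilon)\nu-n_2(y)\big).$$
Under $\widetilde{\rm E}$ the vector $n_2$ keeps its law and is independent of $(x,n_0,n_1)$. Since $e^{-z}-1+z\leq z^2/2$ for $z\geq0$, we have $\widetilde{\rm E}e^{qS}\leq\exp(q^2(1-\varepsilon)B/2)$ for $q>0$. By Jensen's inequality,
$$\frac{\widetilde{\rm E}(\tilde fS)}\Gamma\leq\frac1q\log\frac{\widetilde{\rm E}(\tilde fe^{qS})}\Gamma\leq\frac{\log(1/\Gamma)}q+\frac{q(1-\varepsilon)B}2.$$
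Optimizing in $q$ gives $\Gamma'\leq\Gamma\sqrt{2B\log(1/\Gamma)/(1-\varepsilon)}$. Integration over $\varepsilon$ yields
$$\sqrt{\log(1/\Gamma(1))}\geq\sqrt{\log(1/\EE f)}-\sqrt{2B}.$$
Finally, $\pi_s(x)$ and $f_{s,x}$ are conditionally independent given $\eta_s$. By martingale convergence, the $x$-th term of $\Gamma(1)$ tends to $\EE\pi_s(x)f_{s,x}$ as $Q\uparrow\Zd$. Fatou's lemma completes the proof. $\square$

{\sc Proof of Theorem \ref{T:class}.}

{\bf Step 1.} Let $\delta<\lambda_0$ and choose $T$ with $\EE\log u(T,0)>\delta T$. Consider the particles that are at the origin at time $kT$ and whose ancestors were there at all earlier multiples of $T$. They form a branching process in a stationary random environment. The environment is ergodic, because the probability that one catalyst visits two given bounded space-time regions tends to zero as these move apart in time.

By Theorem 3 in \cite{AK}, such a process survives with positive probability in almost every environment under two conditions. The logarithm of the offspring mean must have positive expectation, and the logarithm of the probability of having some offspring must be integrable. The first condition holds by the choice of $T$. The second holds because that probability is at least $e^{-(2d\kappa+\delta)T}$.

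{\bf Step 2.} Now assume that CBP survives. We must show that $\delta<\lambda_0$. Call a particle \emph{prolific} if its progeny never dies out. Let $w(s,x)$ be the probability, given $\Pi$, that a particle at $(s,x)$ is prolific. We have $w(0,0)>0$ iff $w(1,y)>0$ for some $y$. The latter event is invariant under spatial shifts, so it has probability $0$ or $1$. Therefore, almost surely, $w(n,x)>0$ for all integer $n\geq0$ and all $x$.

Let $g(n,x)$ be the probability, given $\Pi$, that a particle at $(n,x)$ has at least two prolific descendants at time $n+1$. Then $g(n,x)>0$ almost surely. Adding catalysts only adds splitting events, so it does not decrease $g(n,x)$. Apply Lemma \ref{L:future} to $f={\bf I}(g(0,0)<\varepsilon)$. For sufficiently small $\varepsilon>0$ we get $\EE\sum_x\pi_n(x)f_{n,x}\leq1/2$ for all $n$ (this is trivial if $\EE f=0$). Hence
\begin{equation}\label{gain}
\EE\,\xi_n\geq\varepsilon/2\quad\mbox{for all }n,\qquad\mbox{where }\xi_n:=\sum_x\pi_n(x)g(n,x)\in[0,1].
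\end{equation}

{\bf Step 3.} The mean number of prolific descendants at time $n+1$ of a particle at $(n,x)$ is
$$e^{-\delta}\sum_yu(n,x;n+1,y)\,w(n+1,y)\geq w(n,x)+g(n,x).$$
Put $R_n:=e^{-\delta n}\sum_xu(n,x)w(n,x)$. Then $R_0>0$, $R_n\leq e^{-\delta n}U(n)$ and
$$R_{n+1}\geq R_n+e^{-\delta n}U(n)\,\xi_n\geq R_n(1+\xi_n).$$
Consequently,
$$\log U(n)-\delta n\geq\log R_0+\frac12(\xi_0+\ldots+\xi_{n-1}).$$
By (\ref{gain}) and Fatou's lemma, $\limsup_nn^{-1}(\xi_0+\ldots+\xi_{n-1})>0$ with positive probability. Lemma \ref{L:total} now gives $\delta<\lambda_0$. $\square$

\section{Moment analysis of CBP}\label{s:mom}

By Theorem \ref{T:class} the criticality set is the surface $\delta=\lambda_0$. We now compare it with the surface $\delta=\lambda_1$, on which the mean population size changes its behavior. Put $W(t):=U(t)/Z(t)$, so that $\EE W(t)=1$.

\begin{Thm}\label{T:main}
Let $d\geq5$ and $a=\gamma G<1$.
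\begin{enumerate}
\item Suppose that $a<d/(d+2)$, and take any $\theta\in(2/d,1)$ with $(1+\theta)a<1$. Then for all sufficiently large $\kappa$
$$\sup_{t\geq0}\EE W(t)^{1+\theta}<\infty\qquad\mbox{and}\qquad\lambda_0=\lambda_1.$$
\item Suppose that for some $\theta\in(0,2/d)$ with $(1+\theta)a<1$
\begin{equation}\label{crit}
\frac{\nu\gamma}{1-(1+\theta)a}>2d\kappa+\frac{2\nu\gamma}{1-a}.
\end{equation}
Then $\lambda_0<\lambda_1$. In particular, if $a\geq d/(d+2)$, then $\lambda_0<\lambda_1$ for every $\kappa>0$.
\end{enumerate}
\end{Thm}

The dividing value $d/(d+2)$ does not depend on the density of the catalysts, and it belongs to the second regime. Indeed, for $a\geq d/(d+2)$ every $\theta<1/a-1$ is less than $2/d$, and the left-hand side of (\ref{crit}) tends to infinity as $\theta\uparrow1/a-1$.

The origin of this value is as follows. The occupation time of a site by the catalysts exceeds a high level $l$ with probability about $e^{-l/G}$. Along the ancestral line of a particle in the size-biased population the same happens with probability about $q=e^{-(1/G-\gamma)l}$. Such a line meets one accumulation in time $1/q$, during which it stays in a space-time region of volume $q^{-1-d/2}$. A typical environment has no accumulation in this region if $e^{-l/G}\ll q^{1+d/2}$, that is, if $a>d/(d+2)$.

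{\sc Proof.} The two items are treated in Cases 1 and 2.

{\large\bf Case 1.} The second moment of $W(t)$ may grow superexponentially, because two paths can stay together. We use a second moment estimate only while the paths are apart. Step 1 defines their contacts, Step 2 bounds the contribution of a given set of contacts, and Step 3 sums these contributions. Since $U$ is nondecreasing, (\ref{Z}) allows us to assume that $t$ is an integer.

{\bf Step 1.} Choose an integer $R$ and $\varepsilon_0>0$, both independent of $\kappa$, such that
$$b:=(1+\theta)a+\gamma\int_0^\infty\sup_{|z|>R/2}p_r(z)\,dr+\gamma\varepsilon_0(2+G)<1.$$
This is possible by dominated convergence. For two paths $X,X'$ let $K(X,X')$ be the set of $j\in\{1,\ldots,t\}$ such that $|X_s-X'_s|\leq R$ on a subset of $[j-1,j)$ of measure greater than $\varepsilon_0$. For a given $K\subset\{1,\ldots,t\}$ put $A:=\bigcup_{j\in K}[j-1,j)$ and $A^c:=[0,t)\setminus A$. We claim that if $K(X,X')=K$, then for every path $X''$
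\begin{equation}\label{kato}
\big\|v^X_{A^c}+v^{X'}_{A^c}+(1+\theta)v^{X''}_A\big\|\leq b.
\end{equation}
Consider the integrand in the definition of the norm, at time $s\pm r$. At a time in $A$ it is at most $(1+\theta)\gamma p_r(0)$. At a time in $A^c$ with $|X-X'|>R$, one of the two paths is farther than $R/2$ from $y$. The integrand is then at most $\gamma p_r(0)+\gamma\sup_{|z|>R/2}p_r(z)$. At the remaining times of $A^c$ it is at most $2\gamma p_r(0)$. These times have measure at most $\varepsilon_0$ in each $[j-1,j)$, and $p_r(0)$ decreases. So the extra term $\gamma p_r(0)$ contributes at most $\gamma\varepsilon_0(1+\sum_{k\geq0}p_k(0))\leq\gamma\varepsilon_0(2+G)$. This proves (\ref{kato}).

{\bf Step 2.} Let $\Ew'$ denote expectation over $X'$, and write $v^X$ for $v^X_{[0,t]}$. Since $\theta<1$,
\begin{equation}\label{split}
\EE U(t)^{1+\theta}=\Ew\,\EE\big[e^{\langle v^X\rangle}U(t)^\theta\big]\leq\Ew\sum_K\EE\big[e^{\langle v^X\rangle}U_K^\theta\big],
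\end{equation}
where $U_K:=\Ew'[e^{\langle v^{X'}\rangle};\Omega_K]$ and $\Omega_K:=\{K(X,X')=K\}$. Fix $X$ and $K$ such that $\Omega_K$ has positive probability, and put
$$M:=\Ew'\big[e^{\langle v^{X'}_{A^c}\rangle};\Omega_K\big],\qquad N:=\Ew'\big[e^{\langle v^{X'}_{A^c}+(1+\theta)v^{X'}_A\rangle};\Omega_K\big].$$
H\"older's inequality gives $U_K\leq M(N/M)^{1/(1+\theta)}$. Young's inequality gives $xy^{\theta/(1+\theta)}\leq x^{1+\theta}+y$ for $x,y\geq0$. With $V:=v^X_{A^c}+(1+\theta)v^X_A$ we obtain
\begin{equation}\label{young}
e^{\langle v^X\rangle}U_K^\theta\leq e^{\langle V\rangle}M^\theta+e^{\langle v^X_{A^c}\rangle}M^{\theta-1}N.
\end{equation}
Put $V_0:=v^X_{A^c}+v^{X'}_{A^c}$. By (\ref{kato}) and Lemma \ref{L:chain} there is a constant $c$, independent of $\kappa$, $t$ and the paths, such that $\Psi(V)\leq\Phi_t(X)+c|K|$ and, on $\Omega_K$,
\begin{equation}\label{three}
\Psi\big(V_0+(1+\theta)v^{X''}_A\big)\leq\Psi(V_0)+c|K|,\qquad\Psi(V_0)\leq\Phi_t(X)+\Phi_t(X')+cJ_t.
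\end{equation}
For the first term in (\ref{young}) we use H\"older's inequality and (\ref{three}) with $X''=X$:
\begin{equation}\label{first}
\EE\big[e^{\langle V\rangle}M^\theta\big]\leq\big(\EE e^{\langle V\rangle}\big)^{1-\theta}\big(\EE[e^{\langle V\rangle}M]\big)^\theta\leq e^{c|K|+\Phi_t(X)}\Big(\Ew'\big[e^{\Phi_t(X')+cJ_t};\Omega_K\big]\Big)^\theta.
\end{equation}
For the second term, note that $M^{\theta-1}$ is a decreasing function of $\Pi$. By (\ref{tilt}), a larger potential makes the tilted process stochastically larger. So for $X'\in\Omega_K$, by (\ref{three}) with $X''=X'$,
$$\EE\big[M^{\theta-1}e^{\langle V_0+(1+\theta)v_A^{X'}\rangle}\big]\leq e^{c|K|}\,\EE\big[M^{\theta-1}e^{\langle V_0\rangle}\big].$$
Integrating over $X'\in\Omega_K$, we find
$$\EE\big[e^{\langle v^X_{A^c}\rangle}M^{\theta-1}N\big]\leq e^{c|K|}\,\EE\big[e^{\langle v^X_{A^c}\rangle}M^\theta\big]\leq e^{c|K|}\,\EE\big[e^{\langle V\rangle}M^\theta\big].$$
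Insert these bounds in (\ref{split}), divide by $Z(t)^{1+\theta}$ and apply Jensen's inequality to the expectation over $X$. The result is
\begin{equation}\label{sumK}
\EE W(t)^{1+\theta}\leq2\sum_Ke^{2c|K|}\Big(\Ew_t^{\otimes2}\big[e^{cJ_t};\Omega_K\big]\Big)^\theta.
\end{equation}

{\bf Step 3.} Fix $\sigma\in(2/d,\theta)$. By H\"older's inequality and Lemma \ref{L:J}, for large $\kappa$,
$$\Big(\Ew_t^{\otimes2}\big[e^{cJ_t};\Omega_K\big]\Big)^\theta\leq\Big(\Ew_t^{\otimes2}e^{c\theta J_t/(\theta-\sigma)}\Big)^{\theta-\sigma}\Pw_t^{\otimes2}(\Omega_K)^\sigma\leq2\,\Pw_t^{\otimes2}(\Omega_K)^\sigma.$$
Let $K=\{j_1<\ldots<j_k\}$ and $j_0=s_0=0$. Condition on $X'$ and apply item 1 of Lemma \ref{L:path} successively. This gives
$$\Pw_t^{\otimes2}(\Omega_K)\leq\varepsilon_0^{-k}\int_{j_1-1}^{j_1}\!\!\!\ldots\int_{j_k-1}^{j_k}\prod_{i=1}^k(2R+1)^dh_\kappa(s_i-s_{i-1})\,d{\bf s}\leq\prod_{i=1}^kb_\kappa(j_i-j_{i-1}),$$
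where $b_\kappa(n):=\varepsilon_0^{-1}(2R+1)^d\int_{n-1}^{n+1}h_\kappa(r)\,dr$. Since $\sigma d/2>1$, item 2 of Lemma \ref{L:path} and dominated convergence show that $\sum_{n\geq1}b_\kappa(n)^\sigma\to0$ as $\kappa\to\infty$. Hence, for large $\kappa$, (\ref{sumK}) yields
$$\EE W(t)^{1+\theta}\leq4\sum_{k\geq0}\Big(e^{2c}\sum_{n\geq1}b_\kappa(n)^\sigma\Big)^k\leq8.$$
Together with $\EE W(t)=1$ this implies $\inf_t\PP(W(t)\geq1/2)>0$. So with positive probability $U(n)\geq Z(n)/2$ for infinitely many $n$. Lemma \ref{L:total} gives $\lambda_1\leq\lambda_0$, and item 1 is proved.

{\large\bf Case 2.} Assume (\ref{crit}). Define the size-biased law
$$\widehat\PP(dX,d\Pi):=Z(t)^{-1}e^{\langle v^X_{[0,t]}\rangle}\,\Pw(dX)\,\PP(d\Pi).$$
Its first marginal is $\Pw_t$, and the conditional law of $\Pi$ is described by (\ref{tilt}). For any event ${\cal D}$ determined by $\Pi$,
\begin{equation}\label{test}
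\EE\min(1,W(t))\leq\PP({\cal D})+\widehat\PP({\cal D}^c).
\end{equation}
We construct ${\cal D}$ for which both terms are exponentially small. Steps 4 and 5 estimate the probability of accumulations under $\widehat\PP$ and under $\PP$. Step 6 defines ${\cal D}$.

Put $\beta:=\theta\gamma$ and $z:=\gamma+\beta<1/G$. By (\ref{crit}) we can choose $C_1$ with
$$C_1>2d\kappa+2\Lambda(\gamma),\qquad c_1:=\frac{\nu\gamma}{1-zG}-C_1>0.$$
Let $t=n\tau$, where $\tau\geq1$ is a large constant, and cut $[0,t]$ into $n$ windows of length $\tau$. Call a pair $(j,x)$ \emph{high} if the integral of $\eta_s(x)$ over the $j$-th window is at least $l$. The level $l=l(\tau)$ is chosen in the next step.

{\bf Step 4.} Let $L_j(Y)$ be the time in the $j$-th window during which $Y_s=X_s$. We have $\exp(\gamma\sum_jL_j)\geq\sum_j(e^{\gamma L_j}-1)$. Hence under $\widehat\PP$, given $X$, the process $\Pi$ contains independent Poisson processes $\Pi_j$ with intensities $\nu(e^{\gamma L_j(Y)}-1)\,m(dY)$. Call the $j$-th window \emph{successful} if $X$ does not jump in it and $\sum_{Y\in\Pi_j}L_j(Y)\geq l$. In that case $(j,X_{j\tau})$ is high.

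If $X$ does not jump in the window, the last sum has the law of a variable $\zeta$ with
$$\log{\rm E}e^{\beta'\zeta}=\psi_\tau(\gamma+\beta')-\psi_\tau(\gamma)-\psi_\tau(\beta'),\qquad0<\beta'<\beta,$$
where $\psi_\tau(y):=\Psi(y\,{\bf I}_{[0,\tau]\times\{0\}})$. By (\ref{series}), $\psi_\tau(y)/\tau\to\Lambda(y)$ as $\tau\to\infty$. So $\tau^{-1}\log{\rm E}e^{\beta'\zeta}$ has a positive limit, which is at least $\Lambda(\gamma+\beta')-2\Lambda(\gamma)$. Fix $\beta'$ so close to $\beta$ that
$$\Lambda(\gamma+\beta')-2\Lambda(\gamma)-2d\kappa>\Lambda(z)-C_1.$$
Integration of the tail gives
$${\rm E}e^{\beta'\zeta}\leq1+\frac{\beta'}{\beta-\beta'}\sup_{l>0}e^{\beta l}\,{\rm P}(\zeta\geq l).$$
Therefore, for every sufficiently large $\tau$, there is $l>0$ such that
\begin{equation}\label{q}
e^{-2B-2d\kappa\tau}\,{\rm P}(\zeta\geq l)\geq q:=\exp\big(-\beta l+\tau(\Lambda(z)-C_1)\big).
\end{equation}
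In particular $q\leq1$. By item 1 of Lemma \ref{L:path} and the conditional independence of the $\Pi_j$, the number of successful windows stochastically dominates a binomial variable with parameters $n$ and $q$. It is thus at least $k:=\lfloor qn/2\rfloor$, except on an event of $\widehat\PP$-probability at most $e^{-qn/8}$.

{\bf Step 5.} Take $j_1<\ldots<j_k$ and any sites $x_1,\ldots,x_k$. Consider the potential equal to $z$ at $x_i$ during the $j_i$-th window, $i=1,\ldots,k$, and to zero elsewhere. It has norm at most $zG$ and mass $zk\tau$. By Lemma \ref{L:chain} and Markov's inequality,
\begin{equation}\label{high}
\PP\big(\mbox{all }(j_i,x_i)\mbox{ are high}\big)\leq e^{-k(zl-\tau\Lambda(z))}=\big(qe^{-c_1\tau}\big)^{k(1+1/\theta)}.
\end{equation}
The equality follows by expressing $l$ from (\ref{q}) and using $z/\beta=1+1/\theta$ and $\gamma\Lambda(z)/z=\nu\gamma/(1-zG)$.

{\bf Step 6.} Let $n$ be so large that $n\leq3k/q$. Then $\binom nk\leq(9/q)^k$ and $t\leq kT$, where $T:=3\tau/q$. Put
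$$D:=\sqrt T\,\log\big(9\cdot2^de^{2d\kappa+1}/q\big).$$
Let ${\cal D}$ be the event that there exist high pairs $(j_1,x_1),\ldots,(j_k,x_k)$ with $j_1<\ldots<j_k\leq n$ and $\sum_i|x_i-x_{i-1}|_1\leq kD$, where $x_0=0$.

Apply item 3 of Lemma \ref{L:path} with $\varepsilon=T^{-1/2}$, and sum over all choices of $0=j_0<j_1<\ldots<j_k\leq n$. The $\Pw_t$-probability that $\sum_i|X_{j_i\tau}-X_{j_{i-1}\tau}|_1>kD$ for some choice is at most
$$\big(9q^{-1}2^de^{2d\kappa}e^{-D/\sqrt T}\big)^k=e^{-k}.$$
With Step 4 this gives $\widehat\PP({\cal D}^c)\leq e^{-qn/8}+e^{-k}$.

The number of admissible sequences $(x_i)$ is at most $e^k(\sum_{y\in{\bf Z}}e^{-|y|/D})^{dk}\leq e^k(1+2D)^{dk}$. By (\ref{high}),
$$\PP({\cal D})^{1/k}\leq\frac{9e}q(1+2D)^d\big(qe^{-c_1\tau}\big)^{1+1/\theta}\leq C_2\,\tau^{d/2}e^{-c_1\tau}\,q^{1/\theta-d/2}\big(1+\log(1/q)\big)^d,$$
where $C_2$ depends only on $d$ and $\kappa$. Since $1/\theta>d/2$, the factor involving $q$ is bounded on $(0,1]$. We now fix $\tau$ so large that the right-hand side is at most $e^{-1}$. Then $\PP({\cal D})\leq e^{-k}$.

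By (\ref{test}) there is $c_2>0$ such that $\EE\min(1,W(n\tau))\leq e^{-2c_2n\tau}$ for all large $n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $W(n\tau)\leq e^{-c_2n\tau}$ for all large $n$. As $u(t,0)\leq U(t)$, we conclude that $\lambda_0\leq\lambda_1-c_2$. Theorem \ref{T:main} is proved. $\square$

\section{Applications}\label{s:appl}

We describe what the two theorems say about the population in the different regimes.

\emph{Example 1.} Let $\gamma G<d/(d+2)$ and let $\kappa$ be large. By (\ref{Z}), the mean population size lies between $e^{(\lambda_1-\delta)t-B}$ and $e^{(\lambda_1-\delta)t}$. By Theorems \ref{T:class} and \ref{T:main}, CBP survives if and only if this mean tends to infinity. So a classification by the first moment, as in \cite{Bu}, remains valid for infinitely many moving catalysts. Theorem 1.5(iii) in \cite{GH} states, in our notation, that $\kappa(\lambda_1-\nu\gamma)\to\nu\gamma^2\rho G$ as $\kappa\to\infty$. Hence the critical death rate is
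$$\nu\gamma+\frac{\nu\gamma^2\rho G}\kappa+o\Big(\frac1\kappa\Big),\qquad\kappa\to\infty.$$

\emph{Example 2.} Let $1/2\leq\gamma G<d/(d+2)$. By Theorem 1.4 in \cite{GH}, the second moment of $U(t)$ grows faster than exponentially for every $\kappa$. Nevertheless the conclusions of Example 1 hold. The speed they require grows without bound near the end of this range. Indeed, letting $\theta\uparrow2/d$ in (\ref{crit}), we see that the equality $\lambda_0=\lambda_1$ forces
$$2d\kappa\geq\frac{\nu\gamma}{1-(1+2/d)\gamma G}-\frac{2\nu\gamma}{1-\gamma G}.$$

\emph{Example 3.} Let $d/(d+2)\leq\gamma G<1$. For every $\kappa>0$ the interval $\lambda_0\leq\delta<\lambda_1$ is nonempty. For such $\delta$ the mean population size grows at a finite positive exponential rate, while the population dies out almost surely. The discrepancy that Kesten and Sidoravicius \cite{KS} found in dimensions $1$ and $2$ therefore occurs in all dimensions $d\geq5$, at every speed and with finite $\lambda_1$. This disproves the merging conjectured in \cite{GHM} for these values of $\gamma$, although both exponents tend to $\nu\gamma$ as $\kappa\to\infty$ (\cite{GHM}, Theorem 4, and \cite{GH}, Theorem 1.5).

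We end by stating the limits of these results. The proofs rely on the finiteness of $B$, so they do not cover $d\leq4$ or $\gamma G\geq1$. Also, for $\gamma G<d/(d+2)$ we have shown that the set of $\kappa$ with $\lambda_0=\lambda_1$ contains a half-line, but not that it is one.

\begin{thebibliography}{99}

\bibitem{AK} K.B. Athreya, S. Karlin, On branching processes with random environments. I: Extinction probabilities, \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

\bibitem{BL} D. Bakry, M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996), 259--281.

\bibitem{BP} V. Betz, S. Polzer, Effective mass of the Polaron: a lower bound, arXiv:2201.06445.

\bibitem{Bi} M. Birkner, A condition for weak disorder for directed polymers in random environment, \emph{Electron. Commun. Probab.} 9 (2004), 22--25.

\bibitem{Bu} E.Vl. Bulinskaya, Classification of catalytic branching processes and structure of the criticality set, arXiv:1502.04242.

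\bibitem{CY} F. Comets, N. Yoshida, Branching random walks in space-time random environment: survival probability, global and local growth rates, \emph{J. Theoret. Probab.} 24 (2011), 657--687.

\bibitem{DR} L. D\"oring, M. Roberts, Catalytic branching processes via spine techniques and renewal theory, \emph{S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math. 2078, Springer, 2013, 305--322.

\bibitem{DGRS} A. Drewitz, J. G\"artner, A.F. Ram\'{\i}rez, R. Sun, Survival probability of a random walk among a Poisson system of moving traps, in \emph{Probability in Complex Physical Systems}, Springer, 2012, 119--158.

\bibitem{EHM} D. Erhard, F. den Hollander, G. Maillard, The parabolic Anderson model in a dynamic random environment: basic properties of the quenched Lyapunov exponent, arXiv:1208.0330.

\bibitem{GM} O. Garet, R. Marchand, The critical branching random walk in a random environment dies out, \emph{Electron. Commun. Probab.} 18 (2013), no. 9.

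\bibitem{GH} J. G\"artner, F. den Hollander, Intermittency in a catalytic random medium, \emph{Ann. Probab.} 34 (2006), 2219--2287.

\bibitem{GHM} J. G\"artner, F. den Hollander, G. Maillard, Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment, in \emph{Probability in Complex Physical Systems}, Springer, 2012, 159--193; arXiv:1011.0541.

\bibitem{JL} S. Junk, H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers, arXiv:2402.02562.

\bibitem{KS} H. Kesten, V. Sidoravicius, Branching random walk with catalysts, \emph{Electron. J. Probab.} 8 (2003), no. 5.

\bibitem{La} H. Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, \emph{Comm. Math. Phys.} 294 (2010), 471--503.

\bibitem{MS} O.A. McBryan, T. Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, \emph{Comm. Math. Phys.} 53 (1977), 299--302.

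\bibitem{MV} C. Mukherjee, S.R.S. Varadhan, Identification of the Polaron measure I: Fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} 73 (2020), 350--383.

\bibitem{Vi} R. Viveros, Directed polymer in $\gamma$-stable random environments, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1081--1102.

\bibitem{Wu} L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000), 427--438.

\end{thebibliography}

\end{document}
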